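\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classical singularities in 3D quantum black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the inner horizon of the rotating quantum BTZ black hole and prove that classical scalar waves are enough to make it singular. We construct long-lived quasinormal modes and show that the cancellation which protects the BTZ inner horizon fails for them, except possibly on one explicit hypersurface in parameter space. As a result, generic smooth waves of any mass have infinite energy at the inner horizon when $J\ge M\ell_3$, a range that contains the near-extremal solutions. For massless and lighter fields, the stress tensor is unbounded at lower spins as well. Finally, we use the same modes to prove the mismatch in the quantum spectrum at the inner horizon that had been found numerically.}

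\begin{document}
\maketitle

\section{Introduction and summary}
\label{sec:intro}

Cauchy horizons are among the most puzzling features of black hole interiors. A curvature singularity at least warns us that the theory is failing. At an inner horizon the curvature can be small, and yet the initial data no longer determine what happens next. Strong cosmic censorship states that this does not occur in practice, because infalling radiation is blueshifted until the horizon becomes singular \cite{SP}. The blueshift has to compete with the decay of the radiation outside. A quasinormal mode typically behaves as $|V|^\beta$ at the inner horizon $V=0$, where $\beta$ is its decay rate in units of the inner surface gravity \cite{Cardoso}. For $\beta<1$ the stress tensor diverges. For $\beta<1/2$ the energy is also infinite, which is the linear counterpart of Christodoulou's version of the conjecture \cite{Christodoulou}.

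The rotating BTZ black hole is a famous exception. Dias, Reall and Santos found that its slowest modes cross the inner horizon smoothly, owing to an exact cancellation, so that classical fields become arbitrarily differentiable near extremality \cite{DRS}. The universal quantum divergence $\langle T_{VV}\rangle\sim C/V^2$ is absent too, since $C=0$ \cite{HWZ,PRS}.

One might hope that backreaction removes these coincidences. The backreacted geometry is known exactly in braneworld holography, where it is called the quantum BTZ black hole \cite{EHM,EFW}. Its inner horizon is still smooth, and it was argued in \cite{ET} that quantum effects at the next order make it singular. Kolanowski and Toma\v{s}evi\'c tested this with a quantum scalar \cite{KT}. They wrote $C$ as a sum over a spectrum $n_m(\omega)$ in the Hartle--Hawking state, found numerically that $n_m(\omega)\neq0$, and concluded that $C\ne0$ barring fine-tuning. They left out the solutions closest to extremality, and they expected massive classical fields to violate censorship near that limit.

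In this paper, we will show that near extremality the corrected geometry enforces censorship for classical fields of every mass, with no need for a further loop. We will also obtain a bound on the regularity at all other spins. The derivation is entirely analytic.

\subsection*{Obtaining a singular inner horizon}

We set the AdS$_3$ radius $\ell_3$ to one. Consider a subextremal rotating quantum BTZ black hole with mass $M$, spin $J$, surface gravities $\bar\kappa_\pm$ and angular velocities $\bar\Omega_\pm$. Our only assumption on its parameters is
\begin{equation}
\frac{1-\bar\Omega_+}{\bar\kappa_+}\neq\frac{\bar\Omega_--1}{\bar\kappa_-}. \label{cond}
\end{equation}
For classical BTZ the two sides are always equal. With backreaction, they agree only on a hypersurface that lies far from extremality, at $r_+>13r_-$. For a scalar field of dimension $\Delta>0$, we define
\begin{equation}
\boxed{\;\beta_*=\frac{\Delta}{\bar\kappa_-}\sqrt{8\mathcal G_3\max(M-J,0)}\;<\;\frac{\Delta}{2},\;} \label{beta}
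\end{equation}
where $\mathcal G_3$ is the renormalized Newton constant. Our main result is that a generic smooth solution obeys
\begin{equation}
\boxed{\;\int |V|^{1-2\beta}\,T_{VV}\;dU\,dV\,d\varphi=\infty\qquad\text{for all }\ \beta_*<\beta<1\;} \label{main}
\end{equation}
in every neighborhood of every point of the Cauchy horizon.

This has three consequences. First, if $J\ge M$ then $\beta_*=0$. Christodoulou's version then holds for every mass, and $T_{VV}$ is not $O(|V|^{-2+\epsilon})$ for any $\epsilon>0$. Second, it holds at every spin when $\Delta\le1$. Third, $T_{VV}$ is unbounded at every spin when $\Delta\le2$, which includes the massless field. All three statements fail for BTZ.

We also obtain two results for quantum fields. When $\beta_*<1$, the divergence \eqref{main} holds for generic Hadamard states, whether or not $C$ vanishes. When $\bar\Omega_+<1$, we prove that $n_m(\omega)\not\equiv0$ for every mass and all large $m$, which is the numerical finding of \cite{KT}.

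Several of our ingredients have a history. The expectation that a deformation lifts the BTZ cancellation is due to \cite{DRS}, and \cite{ET} suggested that the inner horizon might be unstable already at leading order in $1/N$. Slow decay from trapping is familiar in AdS$_4$ \cite{HS,Gannot}, and it was linked to censorship for charged BTZ in \cite{Singha}. Long-lived modes at large angular momentum were found in \cite{FL}. Quasinormal modes of quantum BTZ have been studied numerically \cite{Cartwright1,Cartwright2} and at high overtone number \cite{Coviello}. We follow solutions through the complex plane as in the monodromy method \cite{MN}, with estimates in the spirit of \cite{Olver}. The central new step is the proof that the slow modes have a singular component at the inner horizon, which, as BTZ shows, cannot be taken for granted.

In Sec.~\ref{sec:geometry}, we recall the geometry and derive the inequality in \eqref{beta}. In Sec.~\ref{sec:cauchy}, we construct the modes and prove \eqref{main}. In Sec.~\ref{sec:quantum}, we turn to quantum fields, and in Sec.~\ref{sec:discussion} we discuss what remains open. Apps.~\ref{app:lines}--\ref{app:critical} contain the proofs of three technical statements used in Sec.~\ref{sec:cauchy}.

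\section{Inside rotating quantum black holes}
\label{sec:geometry}

Let us start from the local form of the metric \cite{EFW},
\begin{equation}
ds^2=-H\,dt^2+\frac{dr^2}{H}+r^2\Big(d\phi-\frac{a}{r^2}dt\Big)^2,\qquad
H=\frac{P}{r^2},\qquad P=r^4+\kappa r^2-\varepsilon r+a^2 .
\end{equation}
Here $a>0$ sets the rotation and $\varepsilon=\mu\ell>0$ measures the backreaction. The horizons are the two positive roots $r_-<r_+$ of $P$. The global coordinates are
\begin{equation}
t=\eta(\bar t-\tilde a\bar\phi),\qquad \phi=\eta(\bar\phi-\tilde a\bar t),\qquad \bar\phi\sim\bar\phi+2\pi ,
\end{equation}
with $\eta>0$ and $0<\tilde a<1$.\footnote{The bulk construction fixes $\tilde a=ax_1^2$ and $\mu x_1^3=1-\kappa x_1^2+\tilde a^2$. In particular $\kappa x_1^2<2$, so $g_{\bar\phi\bar\phi}=\eta^2[(1-\tilde a^2)r^2+a\tilde a(2-\kappa x_1^2)+\varepsilon\tilde a^2/r]$ is positive.} The charges are
\begin{equation}
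8\mathcal G_3M=\eta^2\big[4a\tilde a-\kappa(1+\tilde a^2)\big],\qquad
4\mathcal G_3J=\eta^2\big[a(1+\tilde a^2)-\kappa\tilde a\big].
\end{equation}
In terms of $\Omega_\pm=a/r_\pm^2$ and $\kappa_\pm=|H'(r_\pm)|/2$, the horizons have
\begin{equation}
\bar\Omega_\pm=\frac{\Omega_\pm+\tilde a}{1+\tilde a\Omega_\pm},\qquad
\bar\kappa_\pm=\frac{\eta(1-\tilde a^2)\kappa_\pm}{1+\tilde a\Omega_\pm}. \label{barred}
\end{equation}
Note that $\bar\Omega_\pm-1$ and $\Omega_\pm-1$ have the same sign.

The functions $u,v=\bar t\mp r_*$ are null if $dr_*=\sqrt{g_{\bar\phi\bar\phi}}\,dr/[\eta^2(1-\tilde a^2)rH]$. Inside the black hole, we use $U=-e^{\bar\kappa_-u}$ and $V=-e^{-\bar\kappa_-v}$, so that $UV$ has a simple zero at $r_-$ and the Cauchy horizon of interest is $V=0$. We take $\varphi$ to be $\bar\phi-\bar\Omega_-\bar t$, shifted by a smooth function of $r$ so that $\partial_V$ is null.

\subsection{The spin is no longer bounded by the mass}

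It is convenient to factorize $P$. With $s=r_++r_-$ and $p=r_+r_-$, we have $P=(r^2-sr+p)(r^2+sr+q)$, where
\begin{equation}
a^2=pq,\qquad \varepsilon=s(q-p),\qquad \kappa=p+q-s^2,\qquad
\kappa_\pm=\frac{(r_+-r_-)(2r_\pm^2+p+q)}{2r_\pm^2}.
\end{equation}
Backreaction means $q>p$, and so $\Omega_->1$. The combination that will control everything is
\begin{equation}
\sigma\equiv-\kappa-2a=s^2-(\sqrt p+\sqrt q)^2,\qquad 8\mathcal G_3(M-J)=\eta^2(1-\tilde a)^2\sigma .
\end{equation}
For BTZ, $\sigma=(r_+-r_-)^2$. Now $\sigma$ is smaller, and
\begin{equation}
J\ge M\quad\Longleftrightarrow\quad \varepsilon\ge(r_++r_-)^2\big(\sqrt{r_+}-\sqrt{r_-}\big)^2 .
\end{equation}
We see that, for any $\varepsilon>0$, the black holes close enough to extremality have $J>M$. In fact they have $\Omega_+>1$, since $a>p=r_+^2$ at extremality.\footnote{The horizon generator is then spacelike near the boundary, so the usual Hartle--Hawking construction is unavailable. Superradiant modes of this geometry were found in \cite{Cartwright2}.} On the other hand, $\sigma\ge0$ implies $a\le\sqrt p\,(s-\sqrt p)\le s^2/4$, and hence $\Omega_+<1$.

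We can now check the inequality in \eqref{beta}. For $\sigma>0$,
\begin{equation}
\frac{\beta_*}{\Delta}=\frac{\sqrt\sigma}{\kappa_-}\,\frac{1+\tilde a\Omega_-}{1+\tilde a}
\le\frac{\sqrt\sigma\,(1+\Omega_-)}{2\kappa_-}
=\frac{\sqrt\sigma}{r_+-r_-}\;\frac{r_-^2+a}{2r_-^2+p+q}<\frac12 ,
\end{equation}
where we used $\Omega_->1$, $p+q\ge2a$ and $\sigma<(r_+-r_-)^2$.

Next, let us locate the exceptional hypersurface. Condition \eqref{cond} is automatic for $\Omega_+\ge1$. For $\Omega_+<1$, it reads $c_+\ne c_-$, where
\begin{equation}
c_\pm=\frac{\pi|1-\Omega_\pm|}{2\kappa_\pm}=\frac{\pi}{r_+-r_-}\,\frac{|r_\pm^2-a|}{2r_\pm^2+p+q}.
\end{equation}
Over a common denominator, and with $b=\sqrt{q/p}>1$, the difference $c_--c_+$ is a positive multiple of
\begin{equation}
\frac{2(b^2+b+2)}{b-1}-\frac{r_+}{r_-}-\frac{r_-}{r_+}.
\end{equation}
The first term is at least $14$. Therefore $c_->c_+$ whenever $r_+\le13r_-$.

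\subsection{Modes behind the horizon}

Our field obeys $\Box\Phi=\Delta(\Delta-2)\Phi$, and we take it to be minimally coupled, so $T_{VV}=(\partial_V\Phi)^2$.\footnote{The Ricci scalar is constant, so a curvature coupling only shifts $\Delta$. Our statements about $\partial_V\Phi$ therefore hold for any coupling.} We call $\Phi$ normalizable if $r^\Delta\Phi$ is smooth in $z=1/r$ at $z=0$, with no term linear in $z$. This is the standard boundary condition for $\Delta\ge1$, and the alternative one for $0<\Delta<1$.

We separate variables as $\Phi=e^{-i\bar\omega\bar t+i\bar m\bar\phi}R(r)=e^{-i\omega t+im\phi}R(r)$, with integer $\bar m$. In terms of $w=\omega-m$,
\begin{equation}
\bar\omega=\bar m+\eta(1-\tilde a)w,\qquad m=j-\frac{\tilde a\,w}{1+\tilde a},\qquad j\equiv\frac{\bar m}{\eta(1+\tilde a)} . \label{freq}
\end{equation}
The radial equation is
\begin{equation}
\frac1r(rHR')'+\Big[\frac{(\omega-ma/r^2)^2}{H}-\frac{m^2}{r^2}-\Delta(\Delta-2)\Big]R=0 .
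\end{equation}
With $\Pi=rHR'$, it becomes
\begin{equation}
PR'=r\Pi,\qquad P\Pi'=-QR,\qquad Q=\frac{m^2g}{r}+2mwr(r^2-a)+w^2r^3-\Delta(\Delta-2)rP, \label{system}
\end{equation}
where
\begin{equation}
g(r)\equiv(r^2-a)^2-P=\sigma r^2+\varepsilon r .
\end{equation}
Since $Q$ is a polynomial, the only finite singular points are the roots of $P$. In particular, $R$ is analytic at $r=0$.

The exponents at the horizons are $\pm ik_+/2$ and $\pm ik_-/2$, with
\begin{equation}
k_\pm=\frac{\omega-m\Omega_\pm}{\kappa_\pm}=\frac{\bar\omega-\bar m\bar\Omega_\pm}{\bar\kappa_\pm}.
\end{equation}
The ingoing solution $R_{\rm in}=|r-r_+|^{-ik_+/2}(1+\dots)$ gives a field that is smooth across the future event horizon. Near the inner horizon, we write
\begin{equation}
R_{\rm in}=A\,(r-r_-)^{ik_-/2}(1+\dots)+B\,(r-r_-)^{-ik_-/2}(1+\dots), \label{AB}
\end{equation}
where the dots are power series. In Kruskal coordinates, this is
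\begin{equation}
\Phi=e^{i\bar m\varphi}\Big[A\,|V|^{ik_-}G_1(UV)+B\,|U|^{-ik_-}G_2(UV)\Big], \label{kruskal}
\end{equation}
with $G_{1,2}$ smooth and nonzero at the origin. The first term has modulus $\sim|V|^{-\Im\bar\omega/\bar\kappa_-}$, and the second one is smooth at $V=0$.

A quasinormal mode is a frequency at which $R_{\rm in}$ is normalizable. For BTZ, $A$ vanishes at every co-rotating quasinormal frequency \cite{DRS}. We will show that this is no longer so.

\section{Inner Cauchy horizons}
\label{sec:cauchy}

In this section, we will prove that, under \eqref{cond}, there is a quasinormal mode for every sufficiently large $\bar m$ such that
\begin{equation}
\boxed{\;A\neq0,\qquad \beta_{\bar m}\equiv-\frac{\Im\bar\omega}{\bar\kappa_-}\;\longrightarrow\;\beta_*\quad\text{as }\bar m\to\infty .\;} \label{modes}
\end{equation}
For $\Omega_+<1$, an expansion in $1/\bar m$ along the real axis cannot distinguish $A$ from zero, so we will work at complex $r$. We first explain how to follow a solution there. We then construct the modes, rule out $A=0$, and deduce \eqref{main}. All limits are taken as $j\to\infty$, with the background and $\Delta$ fixed and $w$ bounded.

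\subsection{Following a mode in the complex plane}
\label{sec:rules}

Let $Y=\Pi/(jR)$. From \eqref{system},
\begin{equation}
PY'=-jr\,(Y^2-Y_0^2)+F,\qquad Y_0^2=-\frac{g}{r^2},\qquad F=\frac{jg}{r}-\frac Qj .
\end{equation}
The function $F$ is bounded on compact sets, uniformly in $j$. For a choice of branch of $Y_0$, we define
\begin{equation}
i\,d\xi=\frac{rY_0}{P}\,dr,\qquad \varrho=\frac{Y-Y_0}{Y+Y_0}.
\end{equation}
The WKB solution is $e^{ij\xi}$, and $\varrho$ measures the deviation from it. It obeys the exact equation
\begin{equation}
\frac{d\varrho}{d\xi}=-2ij\varrho+\frac{i}{2rY_0^2}\Big[F(1-\varrho)^2-PY_0'\,(1-\varrho^2)\Big].
\end{equation}
We will draw three consequences from it.

\paragraph{Rising paths.} We call a path rising if $\Im d\xi\le-c\,|d\xi|$ along it, for some fixed $c>0$. On such a path, and for $|\varrho|\le1$,
\begin{equation}
\frac{d|\varrho|}{|d\xi|}\le-2jc\,|\varrho|+2\Lambda,\qquad \Lambda\equiv\frac{|F|+|PY_0'|}{|rY_0^2|}. \label{rising}
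\end{equation}
Hence a bound $|\varrho|\le\tau<1$ is preserved as long as $\Lambda<jc\tau$. If the path stays in a compact set without zeros of $g$, then $\Lambda$ is bounded. In that case, $Y\to Y_0$ at the starting point implies $Y\to Y_0$ along the whole path, uniformly in $w$.

\paragraph{Horizons.} We say that $R$ is \emph{pure} at a horizon if it contains only one of the two Frobenius solutions. Then $Y$ is holomorphic there. For the exponents $-ik_\pm/2$,
\begin{equation}
Y(r_\pm)=\mp\frac{ir_\pm(\omega-m\Omega_\pm)}{j}\;\longrightarrow\;\mp\frac{i(r_\pm^2-a)}{r_\pm}, \label{Yhor}
\end{equation}
and the other exponents give the opposite signs. Since $g(r_\pm)=(r_\pm^2-a)^2$, the limit is a value of $Y_0$, and it selects a branch provided that $g(r_\pm)\ne0$.

By a \emph{level line} we mean a curve of constant $\Im\xi$. We claim that $Y\to Y_0$ at every point that is joined by a level line to such a horizon, with $Y_0$ continued along the line. Indeed, near the horizon $\xi$ is a real multiple of $\log(r-r_\pm)$ plus an analytic function. The inverse function $r(\xi)$ is thus defined on a left or right half-plane, together with a thin horizontal strip that reaches our point. A straight half-line of small slope, ending at that point, fits inside this region, and we can choose its slope to make it rising. In the $r$-plane it spirals out of the horizon, where $\varrho\to0$ by \eqref{Yhor}. The claim now follows from \eqref{rising}.

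\paragraph{Turning points.} The turning points are the zeros of $d\xi^2=g\,dr^2/P^2$. A zero of order $d$ emits $d+2$ level lines, which cut its neighborhood into sectors. Suppose that one of these lines ends at a horizon as above. Nearby level lines then end there too, so $Y\to Y_0$ in \emph{both} adjacent sectors, close to the turning point.

This gives a useful obstruction. The three lines from a simple turning point cannot all end at horizons where $R$ is pure, if $Y$ is single-valued around that point and along the lines. Otherwise $Y$ would converge in all three sectors, and the limits would match across each line. We would obtain a single-valued branch of $\sqrt g$ around a simple zero of $g$, which is impossible.

\subsection{Long-lived modes}
\label{sec:existence}

The modes we want are controlled by the region near the boundary. There $z^4g=\gamma z^d(1+O(z))$, with $(d,\gamma)=(2,\sigma)$ if $\sigma\ne0$, and $(d,\gamma)=(3,\varepsilon)$ if $\sigma=0$. We choose a root $\zeta$ of $j^2\gamma\,\zeta^{d+2}=-1$, and set
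\begin{equation}
z=\zeta x,\qquad R=z^\Delta f,\qquad E=2jw\zeta^2,\qquad h=z^4P .
\end{equation}
The ray $x>0$ bisects one of the sectors at $z=0$. At fixed $x$, the radial equation tends to the oscillator
\begin{equation}
-x^{1-2\Delta}\partial_x\big(x^{2\Delta-1}\partial_xf\big)+x^df=Ef. \label{osc}
\end{equation}
With $f$ regular at $x=0$, its spectrum is discrete and positive. We denote the lowest eigenvalue by $E_0$. For $d=2$, the ground state is $e^{-x^2/2}$ and $E_0=2\Delta$.

Fix a small $\delta>0$. We say that $R$ \emph{decays along} $\zeta$ if $\Re(h\bar f\,\partial_xf)\le0$ at the point of the ray with $|z|=\delta$. Since
\begin{equation}
\frac{h\,\partial_xf}{f}=-j\zeta zY-\frac{\Delta h}{x},\qquad j\zeta zY_0=\pm x^{d/2}\big(1+O(\delta)\big),
\end{equation}
this holds if $Y$ tends there to the branch for which $|e^{ij\xi}|$ decreases with $x$. We prove the following in App.~\ref{app:osc}.
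\begin{enumerate}
\item[(i)] If $R_{\rm in}$ decays along $\zeta$ for all large $j$ and all $E$ in a small disc around $E_0$, then there are quasinormal modes with $E\to E_0$.
\item[(ii)] If a sequence of normalizable solutions decays along $\zeta$, and $E\to E_\infty$ with $|E_\infty|=E_0$, then $E_\infty=E_0$. For $d=2$, moreover,
\begin{equation}
E=2\Delta+\frac{\varepsilon}{\sigma}\,\frac{\Gamma(\Delta+\frac32)}{\Gamma(\Delta)}\,\zeta+o(\zeta). \label{shift}
\end{equation}
\end{enumerate}
Let us check the hypothesis of (i).

\paragraph{The case $J\le M$.} Here $\Omega_+<1$, and the real half-line $r>r_+$ is a level line from the horizon to the turning point $z=0$. By \eqref{Yhor}, $Y\to-i\sqrt g/r$ in the two adjacent sectors, with $\sqrt g>0$ on the half-line. For this branch, $\xi$ is a positive multiple of $z^{(d+2)/2}$ to leading order. Therefore $R_{\rm in}$ decays along the root with $\arg\zeta=\pi/(d+2)$.

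\paragraph{The case $J>M$.} Now $g$ vanishes at $r_t=\varepsilon/|\sigma|\ge r_+$, and the region $r>r_t$ is a barrier. If $\Omega_+\ne1$, then $r_t>r_+$, and the segment $(r_+,r_t)$ is a level line. So $Y\to Y_0$ in the two sectors at $r_t$ adjacent to it. In one of them $\Im\xi>\Im\xi(r_t)$. From there, a rising path crosses into the third sector and reaches the barrier, where the continued branch has $Y_0>0$. It then keeps rising along the real axis up to $r=1/\delta$. Therefore $R_{\rm in}$ decays along the root $\zeta>0$. The same is true for $\Omega_+=1$, as we show in App.~\ref{app:critical}.

\medskip
We conclude that there are quasinormal modes with
\begin{equation}
w\simeq\begin{cases}
-i\Delta\sqrt\sigma, & J<M,\\[2pt]
\frac12E_0\,e^{-2\pi i/5}\,\varepsilon^{2/5}j^{-1/5}, & J=M,\\[2pt]
\Delta\sqrt{|\sigma|}, & J>M .
\end{cases}
\end{equation}
Through \eqref{freq}, these give $\beta_{\bar m}\to\beta_*$. Note that $\Re k_-\to-\infty$, so the expansion \eqref{AB} is well defined.

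\subsection{The cancellation is lifted}
\label{sec:lifted}

Suppose that $A=0$ for infinitely many of these modes, and pass to that subsequence. Then $R$ is pure at both horizons, with the values \eqref{Yhor}. The function $Y$ is single-valued around $r_\pm$, and also around $r=0$. We will reach a contradiction in each range of parameters.

\paragraph{Fast rotation, $\Omega_+\ge1$.} For $\Omega_+>1$, the segment $(r_-,r_+)$ is a level line that joins the two horizons. By \eqref{Yhor}, the outer horizon gives $Y\to+i\sqrt g/r$ on it, while the inner one gives $Y\to-i\sqrt g/r$. These cannot both hold. The case $\Omega_+=1$ is treated in App.~\ref{app:critical}.

\medskip
For $\Omega_+<1$, both horizons select $-i\sqrt g/r$, and we have to leave the real axis. We put $r_t=\infty$ when $J\le M$. In App.~\ref{app:lines}, we prove that:
\begin{enumerate}
\item[(a)] if $c_-<c_+$, the level line that leaves $r=0$ at the angle $2\pi/3$ ends at $r_+$;
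\item[(b)] if $c_->c_+$, the level line that leaves $r_t$ into the upper half-plane, next to the real line $(r_+,r_t)$, ends at $r_-$.
\end{enumerate}
Both lines stay in the quadrant $\Re r>-s/2$, $\Im r>0$, which contains no roots of $P$. Their complex conjugates are level lines too.

\paragraph{The case $c_-<c_+$.} The three lines from the simple turning point $r=0$ are the segment $(0,r_-)$, the line (a), and its conjugate. All of them end at horizons, which we ruled out in Sec.~\ref{sec:rules}.

\paragraph{The case $c_->c_+$ with $J>M$.} The three lines from the simple turning point $r_t$ are the segment $(r_+,r_t)$, the line (b), and its conjugate. We get the same contradiction.

\paragraph{The case $c_->c_+$ with $J\le M$.} This case includes small deformations of a given BTZ black hole. The line (b) leaves $z=0$ at $\arg z=-2\pi/(d+2)$. Since it ends at $r_-$, we have $Y\to-i\sqrt g/r$ in the sector beyond it, where $\sqrt g$ is continued through the upper half of the $r$-plane. That sector is bisected by
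\begin{equation}
\zeta'=\zeta\,e^{-4\pi i/(d+2)},
\end{equation}
and along this ray $\arg\xi\simeq-3\pi/2$, so $\Im\xi$ increases. The mode therefore decays along $\zeta'$ as well as along $\zeta$. It is normalizable on both rays, because $f$ is analytic at $z=0$. We can thus apply (ii) twice.

For $J=M$, we have $d=3$ and $E'=2jw\zeta'^2\to e^{-8\pi i/5}E_0\ne E_0$, which contradicts (ii). For $J<M$, we have $\zeta'=-\zeta$ and $E'=E$. Equation \eqref{shift} then holds for the same $E$ with both signs of $\zeta$, and this is impossible for $\varepsilon\ne0$. We see that the BTZ cancellation relies on the symmetry $r\to-r$ of the radial equation, which is broken by the quantum term $\varepsilon/r$ in the metric.

\medskip
These cases cover all parameters allowed by \eqref{cond}, and so \eqref{modes} is proved.

\subsection{Generic perturbations}
\label{sec:generic}

Let $\mathcal S$ be the space of real, smooth, normalizable solutions on the region $r>r_-$, $v\ge0$, which extends from the boundary through the event horizon and up to the Cauchy horizon. It is a Fr\'echet space under locally uniform convergence of $r^\Delta\Phi$ and all its derivatives, up to the boundary. The real parts $\Phi_{\bar m}$ of our modes belong to $\mathcal S$.\footnote{Their data are smooth on any slice that crosses the future event horizon. To place them in a two-sided or collapsing spacetime, one can cut the data off inside the black hole. By causality, this does not affect the early part of the Cauchy horizon.}

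Fix $\beta_*<\beta<1$ and a neighborhood of a point of the Cauchy horizon, and let $I(\Phi)$ be the integral \eqref{main} over its part with $V<0$. By \eqref{modes}, we can choose $\bar m$ with $A\ne0$ and $\beta_{\bar m}<\beta$. Then \eqref{kruskal} gives
\begin{equation}
\partial_V\Phi_{\bar m}=A'\,|V|^{\beta_{\bar m}-1}\cos\big(\bar m\varphi+\Re k_-\log|V|+\text{const}\big)+O\big(1+|V|^{\beta_{\bar m}}\big),
\end{equation}
with $A'\ne0$. The integral of $\cos^2$ over a fixed angular interval is bounded below, whatever the phase. Hence $I(\Phi_{\bar m})=\infty$.

Since $\sqrt I$ obeys the triangle inequality, $I(\Phi+\lambda\Phi_{\bar m})$ is finite for at most one real $\lambda$, for any $\Phi\in\mathcal S$. The sets $\{I\le n\}$ therefore have empty interior, and they are closed by Fatou's lemma. We take their union over integer $n$, rational $\beta$, and a countable basis of neighborhoods. By Baire's theorem, its complement contains a dense countable intersection of open sets. This is what we mean by generic, and it proves \eqref{main}.

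For heavy fields we may have $\beta_*\ge1$. The same argument, applied to $\sup|\partial_V^k\Phi|$, shows that a generic solution is not $C^k$ at the Cauchy horizon for any integer $k>\beta_*$.

\section{Quantum fields}
\label{sec:quantum}

We now quantize the scalar on the same background, still assuming \eqref{cond}.

\paragraph{The stress tensor.} Take any Hadamard state, and displace it coherently by $\lambda\Phi_{\bar m}$. The new state is again Hadamard, and
\begin{equation}
\langle T_{VV}\rangle_\lambda=\langle T_{VV}\rangle_0+2\lambda\,\partial_V\Phi_{\bar m}\,\partial_V\langle\hat\Phi\rangle_0+\lambda^2(\partial_V\Phi_{\bar m})^2 .
\end{equation}
Any three distinct values of $\lambda$ give a linear combination equal to $(\partial_V\Phi_{\bar m})^2$. So, with $\beta$, $\bar m$ and the neighborhood as in Sec.~\ref{sec:generic},
\begin{equation}
\int|V|^{1-2\beta}\,\big|\langle T_{VV}\rangle_\lambda\big|\;dU\,dV\,d\varphi=\infty
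\end{equation}
for all but at most two values of $\lambda$. When $\beta_*<1$, a fine-tuning of $C$ to zero therefore cannot save the inner horizon. The argument also does not require a Hartle--Hawking state, so it applies arbitrarily close to extremality.

\paragraph{The spectrum at the inner horizon.} Let $\Omega_+<1$, and let us recall the mode calculation of \cite{HWZ,KT} in our conventions. For real $\bar\omega$, the normalizable solution is proportional to $\overline{R_{\rm in}}+\mathcal R\,R_{\rm in}$, with $|\mathcal R|=1$. The mode $\psi^I$ that comes from the past horizon equals $\mathcal RR_{\rm in}$ in the interior. The mode $\psi^{II}$ that comes from the left horizon equals $\overline{R_{\rm in}}$. Their coefficients of $|V|^{ik_-}$ are proportional to $\mathcal RA$ and $\overline B$, respectively.

The Hartle--Hawking state is built from the two combinations
\begin{equation}
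\frac{e^{\pm\pi k_+/2}\,\psi^I+e^{\mp\pi k_+/2}\,\psi^{II}}{\sqrt{2|\sinh\pi k_+|}} .
\end{equation}
We add the squares of their coefficients, include the ratio of the Klein--Gordon normalizations at the two horizons, and subtract the thermal spectrum of a state that is regular at $r_-$. Up to an overall factor, this gives
\begin{equation}
n_{\bar m}(\bar\omega)=\frac{r_-\kappa_-k_-}{r_+\kappa_+k_+}\left[\coth(\pi k_+)\big(|A|^2+|B|^2\big)+\frac{2\Re(\mathcal RAB)}{\sinh\pi k_+}\right]-\coth\pi k_- . \label{spectrum}
\end{equation}
Each term continues meromorphically in $\bar\omega$, with $2\Re(\mathcal RAB)=\mathcal RAB+\mathcal R^{-1}\overline A\,\overline B$. At our quasinormal frequencies, $\mathcal R$ has a pole. Everything else is regular there, because $\Re k_\pm\neq0$.

We have shown that $A\ne0$ at this pole. We also have $B\ne0$ for large $\bar m$. Otherwise $R$ would be pure at $r_-$ with the sign opposite to \eqref{Yhor}, and the two horizons would select opposite branches on $(r_-,r_+)$. Hence \eqref{spectrum} has a pole, and it cannot vanish identically:
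\begin{equation}
\boxed{\;n_{\bar m}(\bar\omega)\ne0\quad\text{for all real $\bar\omega$ outside a discrete set.}\;}
\end{equation}
This holds for every $\Delta>0$ and all large $\bar m$. In other words, the smoothness test of \cite{PRS} fails for all masses. For BTZ the argument does not apply, because $AB=0$ at every quasinormal frequency \cite{DRS}.

\section{Discussion}
\label{sec:discussion}

In this paper, we have shown that the inner horizon of the rotating quantum BTZ black hole is already unstable to classical scalar waves. Backreaction has two effects. It lowers $M-J$, which sets the decay rate of the co-rotating modes, and it removes the cancellation that kept these modes regular at the inner horizon.

The second effect is discontinuous. As $\varepsilon\to0$, we find $\beta_*\to\Delta\bar r_-/(\bar r_++\bar r_-)$, where $\bar r_\pm$ are the radii of the limiting BTZ black hole. At $\varepsilon=0$, the exponent is instead $\Delta\bar r_-/(\bar r_+-\bar r_-)$ \cite{DRS}. The contrast is sharpest near extremality, where the BTZ exponent diverges while $\beta_*$ drops to zero.

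Let us also be clear about what we have not shown. We treated test fields on a fixed background, and our modes have a large angular momentum, which we have not compared with the cutoff of the brane theory. We have not proved that $\beta_*$ is the exact regularity exponent, nor have we treated the hypersurface excluded by \eqref{cond}. For heavy fields with $J<M$, our bound does not force the classical stress tensor to diverge. There we have established the mismatch of the quantum spectrum, but not that its sum $C$ is nonzero.

A natural next step is to replace the brane scalar with gravitational perturbations of the four-dimensional bulk. These describe changes in the state of the holographic CFT itself. An analogue of \eqref{modes} for them would show that the same fields which correct the geometry also destroy its inner horizon at leading order in $1/N$, as suggested in \cite{ET}.

\appendix

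\section{Level lines}
\label{app:lines}

Here we prove statements (a) and (b) of Sec.~\ref{sec:lifted}, assuming $\Omega_+<1$. On the quadrant $D=\{\Re r>-s/2,\ \Im r>0\}$, we define
\begin{equation}
\xi(r)=\int_r^{r_t}\frac{\sqrt g}{P}\,dr,\qquad \chi=\Im\xi,
\end{equation}
with $\sqrt g>0$ on $(0,r_t)$. The other two roots of $P$ are $-s/2\pm\sqrt{s^2/4-q}$. So $\xi$ is holomorphic in $D$, with $\xi'\ne0$. We will bound $\chi$ on the boundary of $D$.

\paragraph{The positive axis.} The half-residues at $r_\pm$ give
\begin{equation}
\chi=0\ \text{ on }(r_+,r_t],\qquad \chi=-c_+\ \text{ on }(r_-,r_+),\qquad \chi=c_--c_+\ \text{ on }[0,r_-).
\end{equation}
Also, $\Re\xi\to+\infty$ at $r_+$, and $\Re\xi\to-\infty$ at $r_-$. If $r_t$ is finite, then $\sqrt g=-i|g|^{1/2}$ beyond it, so $\chi>0$ on $(r_t,\infty]$. In all cases, $\chi(\infty)\ge0$.

\paragraph{The vertical line.} For $r=-s/2+iy$ with $y>0$, we have $r^2+sr+q=y_0^2-y^2$, where $y_0^2=q-s^2/4$. Hence
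\begin{equation}
\frac{d\chi}{dy}=\frac{\Re G}{y^2-y_0^2},\qquad G=\frac{\sqrt g}{(r-r_+)(r-r_-)} .
\end{equation}
Let $\theta_0=\arctan(2y/s)$ and $\theta_\pm=\arctan[y/(r_\pm+s/2)]$. Modulo $2\pi$,
\begin{equation}
\arg G=\frac{\pi-\theta_0}{2}+\theta_++\theta_-+\frac12\arg(\sigma r+\varepsilon).
\end{equation}
For either sign of $\sigma$, we have $-\theta_+<\arg(\sigma r+\varepsilon)\le\pi-\theta_0$. We also have $\theta_+<\theta_0<2\theta_-<\pi$, where the middle inequality follows from $r_-+s/2<s$ and the concavity of the arctangent. Therefore $\pi/2<\arg G<3\pi/2$, and $\Re G<0$.

It follows that where $y^2>y_0^2$, the function $\chi$ decreases towards $\chi(\infty)$, and so it is positive. Where $y^2<y_0^2$, it increases from $\chi(-s/2)$.

\paragraph{The negative axis.} Immediately to the left of the origin, $g<0$. There $P=(r^2-a)^2-g>0$ and $\sqrt g=i|g|^{1/2}$, so $\chi$ increases as we move left. If $g$ turns positive again, then $\chi$ is constant between the roots of $P$. Thus $\chi>c_--c_+$ until we reach either $-s/2$ or a root of $P$. If a root comes first, then $y_0^2<0$, and on the remaining interval $\chi=\chi(-s/2)>0$.

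\paragraph{The end points.} We have found that $\chi>\min(0,c_--c_+)$ on the negative axis and on the vertical line. The same holds for the limiting values at any root of $P$ on these two pieces. At a simple real root, they lie between the adjacent boundary values. At a complex root, $\chi\to+\infty$. At a double root, the pole term of $\chi$ is nonnegative in $D$ and dominates the logarithm.

Along a level line, $\Re\xi$ is strictly monotonic. Since $\xi'\neq0$ and $\xi$ is bounded on compact subsets of $D$, the line must tend to the boundary. It can only accumulate at points where its level is a limiting value of $\chi$.

If $c_-<c_+$, consider the line that leaves $r=0$ at the angle $2\pi/3$. Its level is $c_--c_+$, which lies strictly between $-c_+$ and $0$. The only possible end points are $r_+$ and the points of $[0,r_-]$. The latter are excluded, because $\Re\xi$ increases along the line, whereas $\Re\xi\le\Re\xi(0)$ on that interval. This proves (a).

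If $c_->c_+$, the line in (b) has level zero, and $\Re\xi$ decreases from zero along it. It starts inside $D$. This is clear from its direction, except when $\sigma>0$, in which case it lies between the ray $\arg r=\pi/4$, where $\chi<0$ at large $|r|$, and the vertical line, where $\chi>0$. The only possible end points are $r_-$ and the points of $[r_+,r_t]$. The latter have $\Re\xi\ge0$, so the line ends at $r_-$. This proves (b).

\section{The boundary oscillator}
\label{app:osc}

Here we prove statements (i) and (ii) of Sec.~\ref{sec:existence}. In terms of $f=z^{-\Delta}R$, the radial equation on the interval $0<x\le L\equiv\delta/|\zeta|$ is
\begin{equation}
x^{1-2\Delta}\big(x^{2\Delta-1}hf'\big)'=Wf, \label{feq}
\end{equation}
where primes now denote $\partial_x$, $h=1+\kappa z^2-\varepsilon z^3+a^2z^4$, and
\begin{equation}
W=-\zeta^2\left[\frac{m^2(\sigma z^2+\varepsilon z^3)+2mw(1-az^2)+w^2}{h}+\frac{\Delta\,\partial_zh}{z}+\Delta(\Delta-2)\frac{h-1}{z^2}\right].
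\end{equation}
We restrict to $|E|\le E_0+1$. Then $w$ is bounded, and
\begin{equation}
W=x^d-E+O(|z|+|\zeta|)\,(1+x^d).
\end{equation}
We can therefore fix $\delta$ small and $X$ large such that $\Re h\ge1/2$ and $\Re W\ge x^d/2$ on $[X,L]$, for all large $j$.

\paragraph{Convergence.} Let $f\not\equiv0$ decay along $\zeta$. We multiply \eqref{feq} by $x^{2\Delta-1}\bar f$ and integrate. The boundary term at $L$ has a favorable sign, so
\begin{equation}
\frac12\int_X^Lx^{2\Delta-1}\big(|f'|^2+x^d|f|^2\big)dx\le-X^{2\Delta-1}\Re\big(h\bar ff'\big)\big|_{x=X}. \label{energy}
\end{equation}
In particular $f(X)\ne0$, and we normalize $f(X)=1$. Equation \eqref{feq} bounds $|f'(X)|$ by a constant times the $H^1$ norm of $f$ on $[X,X+1]$. Together with \eqref{energy}, this shows that the integral and $f'(X)$ are both bounded uniformly in $j$.

Any subsequential limit of $f$ thus solves \eqref{osc}, with a finite integral out to infinity. By the same identity, there is only one such solution with $f(X)=1$. So $f$ converges to it on compact intervals, uniformly in $E$.

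The normalizable solution with $f(0)=1$ obeys $x^{2\Delta-1}hf'=\int_0^xx^{2\Delta-1}Wf\,dx$. By iteration of this Volterra equation, it converges to the regular solution of \eqref{osc}. Hence the Wronskian of the two solutions at $X$ converges uniformly to the corresponding Wronskian for \eqref{osc}, whose zeros are exactly the eigenvalues.

If $f$ comes from $R_{\rm in}$, the Wronskian is holomorphic in $E$, and Hurwitz's theorem gives a zero that tends to $E_0$. This proves (i). If $f$ is normalizable, the Wronskian vanishes, so $E_\infty$ is an eigenvalue and is positive. This proves the first part of (ii).

\paragraph{The first correction.} For $d=2$, we have $|\zeta|^2\propto1/j$, and
\begin{equation}
W=x^2-E+\frac\varepsilon\sigma\,\zeta x^3+O(|\zeta|^2)(1+x)^5,\qquad h=1+O(|\zeta|^2x^2).
\end{equation}
We multiply \eqref{feq} by $x^{2\Delta-1}e^{-x^2/2}$ and integrate by parts twice over $(0,L)$. By \eqref{energy} and \eqref{feq}, $f(L)$ and $f'(L)$ grow at most as powers of $L$, so the boundary terms are exponentially small. We obtain
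\begin{equation}
\int_0^Lx^{2\Delta-1}e^{-x^2/2}f\,\Big(E-2\Delta-\frac\varepsilon\sigma\,\zeta x^3\Big)dx=O(|\zeta|^2).
\end{equation}
The function $f$ converges locally uniformly to a nonzero multiple of $e^{-x^2/2}$, and \eqref{energy} controls its tail. The Gaussian average of $x^3$ with this weight is $\Gamma(\Delta+\frac32)/\Gamma(\Delta)$, and \eqref{shift} follows.

\section{Rotation at the speed of light}
\label{app:critical}

When $\Omega_+=1$, we have $r_+^2=a$ and $\sigma<0$, and the turning point $r_t$ merges with the event horizon. We take $w$ in a small disc around $\Delta\sqrt{|\sigma|}$, so that $k_+=w/\kappa_+$ is bounded and nearly real. In the variable $y=j^2(r-r_+)$, the system \eqref{system} converges on compact sets to
\begin{equation}
(y\partial_y)^2R=\Big(b_0\,y-\frac{k_+^2}{4}\Big)R,\qquad b_0=\frac{r_+|\sigma|}{P'(r_+)^2}.
\end{equation}
Up to normalization, $R_{\rm in}$ converges to the Bessel function $I_{-ik_+}(2\sqrt{b_0y})$, which grows exponentially along every ray with $|\arg y|<\pi$.

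Let us choose $Y_0>0$ for $r>r_+$, and cut the plane along the interior segment. Then $\xi\propto-i(r-r_+)^{1/2}$ near $r_+$, and every straight ray from $\xi=0$ into the lower half-plane is rising. On any fixed such ray, the Bessel asymptotics give $|\varrho|\le1/2$ at $|y|=y_1$, if we first take $y_1$ large and then $j$ large.

We now have $F=O(|r-r_+|+1/j)$, $|Y_0|^2\asymp|r-r_+|$, and $PY_0'=O(|r-r_+|^{1/2})$. Therefore
\begin{equation}
\frac{\Lambda}{j}=O\big(j^{-1}+|y|^{-1}+|y|^{-1/2}\big).
\end{equation}
For large enough $y_1$, \eqref{rising} preserves the bound $|\varrho|\le1/2$ out to finite distances.

Along the real axis $r>r_+$, this gives $\Re Y>0$ at $r=1/\delta$. So $R_{\rm in}$ decays along $\zeta>0$, as we claimed in Sec.~\ref{sec:existence}.

Finally, take two rays that run close to the two sides of the cut. They reach points just above and just below the midpoint of $(r_-,r_+)$, where $|\varrho|\le1/2$ with respect to \emph{opposite} branches of $Y_0$. If $A$ vanished, the inner horizon would force $Y$ to converge to one and the same branch in a full neighborhood of that midpoint. Since $Y$ is single-valued around $r_+$, this is a contradiction, and the argument of Sec.~\ref{sec:lifted} is complete.

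\end{document}
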